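\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{res}{Result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\numberwithin{equation}{section}

\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\spanlin}{span}

\begin{document}
\title{Irregular Butson matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

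\begin{abstract}
We disprove the conjecture of Banica, Bichon, and Schlenker that every Butson Hadamard matrix is regular. We show that it holds for matrices over the $q$-th roots of unity if and only if $q$ has at most two prime divisors. This follows from a completion theorem: every partial complex Hadamard matrix extends to a Hadamard matrix after repeating its columns, and the same is true within Butson matrices. We also give a counterexample of size 24 and a Butson matrix with no regular pair of rows.
\end{abstract}

\maketitle
\section*{Introduction}

The subject of this work is the way in which two rows of a Hadamard matrix can be orthogonal. A \emph{Butson matrix} is a square matrix of roots of unity with mutually orthogonal rows \cite{But62}. The scalar product of two of its rows is a vanishing sum of roots of unity. The obvious vanishing sums are the \emph{cycles}, formed by the vertices of a regular polygon with a prime number of sides. A Hadamard matrix is called \emph{regular} if the terms of the scalar product of any two distinct rows can be partitioned into cycles.

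This notion comes from the work of Banica, Bichon, and Schlenker on quantum permutation groups associated to Hadamard matrices \cite{BBS09}. They classified the regular matrices of size six and formulated the \emph{regularity conjecture}, which says that every Butson matrix is regular. See also \cite[Conjecture~4.16]{Ban12} and the book \cite{Ban19}. The conjecture is true for matrices of $q$-th roots of unity if $q$ has at most two prime divisors, because then every vanishing sum splits into cycles \cite{dB53,LL00}. For all other $q$, there are vanishing sums that do not split. The conjecture predicts that these never fit into a complete Hadamard matrix. As far as we know, no counterexample has been found so far.

It turns out that every vanishing sum fits, provided that we may repeat its terms. In fact, we can prescribe any number of rows.

\begin{res}[Theorem~\ref{T.completion}, Corollary~\ref{C.sums}]\label{res.1}
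Let $P$ be a matrix with unimodular entries and mutually orthogonal rows. Then, for a suitable number of copies, $(P\;P\;\cdots\;P)$ can be completed to a Hadamard matrix by adding rows. If the entries of $P$ are roots of unity, the completion can be chosen to be a Butson matrix.
\end{res}

The repetition cannot be avoided, see Example~\ref{E.five}. Earlier completion theorems, such as those in \cite{Ver78} for real matrices and in \cite{BS15} for complex ones, concern matrices in which only a few rows are missing. Our construction also controls which roots of unity are used, so we can decide the conjecture for each $q$ separately.

\begin{res}[Theorem~\ref{T.levels}]
All Hadamard matrices over the $q$-th roots of unity are regular if and only if $q$ has at most two distinct prime divisors.
\end{res}

The matrices obtained in this way are very large, and we control only a few of their rows. We address these two drawbacks by two further constructions.

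\begin{res}[Proposition~\ref{P.24}, Theorem~\ref{T.total}]\leavevmode
\begin{enumerate}
\item There is an irregular Butson matrix of size $24$ over the $30$th roots of unity.
\item There is a Butson matrix in which the scalar product of every two distinct rows is irregular.
\end{enumerate}
\end{res}

Section~\ref{sec.prelim} collects what we need about Hadamard matrices and vanishing sums. In Section~\ref{sec.completion}, we prove the completion theorem. Section~\ref{sec.irregular} contains the results on regularity, and Section~\ref{sec.conclusion} lists some questions that remain. A reader who only wants to check a counterexample can go from Section~\ref{secc.sums} straight to Section~\ref{secc.24}.

\section{Hadamard matrices and vanishing sums}
\label{sec.prelim}

\subsection{Hadamard matrices}

We denote by $\T$ the group of complex numbers of modulus one and by $\mu_q\subset\T$ the group of $q$-th roots of unity. For a finite set $X$, the space $\C^X$ carries the standard scalar product. We write $uv$ for the entrywise product of vectors and $\one$ for the all-one vector. We identify $\C^X\otimes\C^Y$ with $\C^{X\times Y}$.

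\begin{defn}
Let $G$ be a subgroup of $\T$. A \emph{$G$-vector} is a vector with all entries in $G$. A \emph{partial $G$-Hadamard matrix} is a $k\times n$ matrix whose rows are mutually orthogonal $G$-vectors. If $k=n$, it is a \emph{$G$-Hadamard matrix} of size $n$. A \emph{Butson matrix} is a $\mu_q$-Hadamard matrix for some $q$.
\end{defn}

A $G$-Hadamard matrix of size $n$ is $\sqrt n$ times a unitary matrix. Hence its transpose and its adjoint are $G$-Hadamard too. To specify such a matrix, it is enough to give an orthogonal basis of $\C^n$ consisting of $G$-vectors, which may serve either as rows or as columns.

\begin{ex}\label{E.five}
Put $\omega=e^{2\pi i/3}$. The partial Hadamard matrix
$$\begin{pmatrix}1&1&1&1&1\\1&-1&1&\omega&\omega^2\end{pmatrix}$$
has no completion of size five. Indeed, by \cite{Haa97}, every $\T$-Hadamard matrix of size five is obtained from the Fourier matrix by permuting and rescaling rows and columns. So, the entrywise quotient of two distinct rows always forms a regular pentagon.
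\end{ex}

\subsection{Characters}

We write finite abelian groups additively, and we do the same for their duals. So, if $s,t\in\hat X$ are characters of $X$, then $(s+t)(x)=s(x)t(x)$, and the trivial character is the element $0\in\hat X$. As a vector in $\C^X$, it equals $\one$.

\begin{defn}
A number $n\in\N$ is \emph{$G$-admissible} if $\mu_p\subset G$ for every prime $p$ dividing $n$.
\end{defn}

We denote by $A_n$ the abelian group of order $n$ that is a product of cyclic groups of prime order. If $n$ is $G$-admissible, then all characters of all powers $A_n^m$ are $G$-vectors. Multiplication by a $G$-vector is a unitary map, so the orthogonality of characters gives the following.

\begin{lem}\label{L.one}
Let $n$ be $G$-admissible, let $X$ be a power of $A_n$, and let $u\in\C^X$ be a $G$-vector. Then $(u\psi)_{\psi\in\hat X}$ is an orthogonal basis of $\C^X$ that consists of $G$-vectors and contains $u$.
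\end{lem}

\subsection{Vanishing sums and regularity}
\label{secc.sums}

By a \emph{vanishing sum}, we mean a finite non-empty multiset of elements of $\T$, called its \emph{terms}, that add up to zero. Two distinct rows $u,v\in\C^X$ of a Hadamard matrix define the vanishing sum $\rho(u,v)$ with terms $u(x)\overline{v(x)}$, $x\in X$.

\begin{defn}[\cite{BBS09}]
A \emph{$p$-cycle} is a set $\lambda\mu_p$, where $\lambda\in\T$ and $p$ is a prime. A vanishing sum is \emph{regular} if it can be partitioned into cycles. A Hadamard matrix is \emph{regular} if $\rho(u,v)$ is regular for any two distinct rows $u,v$.
\end{defn}

We will always detect irregularity in the same way. We call a term $z$ of a vanishing sum \emph{isolated} if, for every prime $p$, some element of $z\mu_p$ is not a term. A sum with an isolated term is irregular. The property of having an isolated term is preserved if we repeat the sum several times or multiply all terms by the same element of $\T$. If all terms lie in $\mu_q$, then only the primes $p$ dividing $q$ have to be checked.

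\begin{prop}[\cite{dB53}, {\cite[Section~3]{LL00}}]\label{P.two}
If $q$ has at most two distinct prime divisors, then every vanishing sum with terms in $\mu_q$ is regular.
\end{prop}

For three primes, there is the following classical example, see \cite{LL00}.

\begin{ex}\label{E.exotic}
Let $a,b,c$ be distinct primes. Let $E(a,b,c)$ consist of the products $\alpha\beta$ with $\alpha\in\mu_a\setminus\{1\}$ and $\beta\in\mu_b\setminus\{1\}$, together with the elements of $\mu_c\setminus\{1\}$. These add up to $(-1)(-1)+(-1)=0$. Every term $\alpha\beta$ is isolated. Indeed, its $a$-cycle contains $\beta$, its $b$-cycle contains $\alpha$, and its $c$-cycle contains $\alpha\beta\gamma$ with $\gamma\in\mu_c\setminus\{1\}$. None of these three numbers is a term.
\end{ex}

\section{Completing partial Hadamard matrices}
\label{sec.completion}

The aim of this section is to prove the following precise form of Result~\ref{res.1}.

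\begin{thm}\label{T.completion}
Let $G$ be a subgroup of $\T$, let $n$ be $G$-admissible, and let $p_1,\dots,p_k\in\C^n$ be mutually orthogonal $G$-vectors. Then there is a power $M$ of $n$ and a $G$-Hadamard matrix of size $nM$ that has
$$p_1\otimes\one,\;\dots,\;p_k\otimes\one\in\C^n\otimes\C^M$$
among its rows.
\end{thm}

The proof goes as follows. We first complete the given vectors to an orthogonal basis that is a \emph{product} of Hadamard matrices. This basis need not consist of $G$-vectors. However, it belongs to a family of orthogonal bases whose Fourier transform does. We then place many copies of this family in $\C^n\otimes\C^M$ in such a way that the remaining space is easy to fill.

The case $n=1$ is trivial, so we assume $n\ge2$ and $k\ge1$. Throughout the section, we identify $\C^n$ with $\C^A$ for $A=A_n$, and we put
$$X=A\times A,\qquad u_i=p_i\otimes\one\in\C^X.$$

\subsection{Products of Hadamard matrices}

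The first step starts from a twisted tensor product in the sense of Di\c t\u a \cite{Dit04} and corrects it by reflections, as in the usual proof of Witt's extension theorem.

\begin{lem}\label{L.product}
There are $G$-Hadamard matrices $H_0,\dots,H_{2k}$ with rows and columns indexed by $X$ and distinct elements $y_1,\dots,y_k\in X$ such that the $y_i$-th column of $H_0H_1\cdots H_{2k}$ is a non-zero multiple of $u_i$ for every $i$.
\end{lem}
\begin{proof}
Since $k\le n$, we can choose distinct characters $\chi_1,\dots,\chi_k$ of $A$. For $\chi\in\hat A$, put $r_\chi=p_i$ if $\chi=\chi_i$ and $r_\chi=\one$ if $\chi$ is none of the $\chi_i$. Consider the matrices $K,K_1,\dots,K_k$ with the following columns:
$$K\colon\quad(r_\chi\psi)\otimes\chi,\qquad\qquad K_i\colon\quad(p_i\psi)\otimes\chi,\qquad\qquad\psi,\chi\in\hat A.$$
We label these columns by $X$ using any bijection. By Lemma~\ref{L.one}, all these matrices are $G$-Hadamard. The vectors $p_i\otimes\chi_i$ are columns of $K$, and we denote their labels by $y_i$.

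Both $p_i\otimes\chi_i$ and $u_i$ are columns of $K_i$. Let $K_i'$ be obtained from $K_i$ by exchanging these two columns (if they coincide, then $K_i'=K_i$). The unitary matrix
$$R_i=n^{-2}K_i'K_i^*$$
exchanges $p_i\otimes\chi_i$ with $u_i$ and fixes every vector orthogonal to both. For $j\ne i$, we have $p_j\perp p_i$, so $R_i$ fixes $p_j\otimes\chi_j$ as well as $u_j$. Consequently, the $y_i$-th column of $R_1\cdots R_kK$ is $u_i$. Up to a non-zero scalar, this matrix is the product $K_1'K_1^*\cdots K_k'K_k^*K$ of $2k+1$ matrices that are $G$-Hadamard.
\end{proof}

\subsection{A family of orthogonal bases}

Put $\Gamma=X^{2k}$ and $T=\hat\Gamma$. The next lemma is the well-known cascade construction of paraunitary matrices, see \cite{Vai93}.

\begin{lem}\label{L.family}
There are $G$-vectors $g_{\gamma,y}\in\C^X$, indexed by $\gamma\in\Gamma$ and $y\in X$, such that the vectors
\begin{equation}\label{eq.v}
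v_{t,y}=\sum_{\gamma\in\Gamma}t(\gamma)\,g_{\gamma,y},\qquad t\in T,\;y\in X,
\end{equation}
have the following properties.
\begin{enumerate}
\item For each $t\in T$, the family $(v_{t,y})_{y\in X}$ is an orthogonal basis of $\C^X$. The norm of $v_{t,y}$ depends neither on $t$ nor on $y$.
\item The vector $v_{0,y_i}$ is a non-zero multiple of $u_i$ for every $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Take the matrices from Lemma~\ref{L.product}. For $\gamma=(\gamma_1,\dots,\gamma_{2k})$, define
$$g_{\gamma,y}(x)=H_0(x,\gamma_1)H_1(\gamma_1,\gamma_2)\cdots H_{2k}(\gamma_{2k},y)\in G.$$
Write $t=(t_1,\dots,t_{2k})$ with $t_j\in\hat X$, and let $D_j$ be the diagonal unitary matrix with entries $t_j(x)$, $x\in X$. Then $v_{t,y}$ is the $y$-th column of
$$H_0D_1H_1D_2\cdots D_{2k}H_{2k}.$$
This matrix is $n^{2k+1}$ times a unitary one, which proves (1). For $t=0$, it equals $H_0\cdots H_{2k}$, which proves (2).
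\end{proof}

\subsection{A system of affine maps}

Put $S=T\setminus\{0\}$ and $L=\Z/(k+1)\Z$. Note that $S$ is non-empty. Consider the group
$$\Omega=\Gamma\times\Gamma^{S\times L}\qquad\text{and its dual}\qquad B=T\times T^{S\times L}.$$
We write their elements as $w=(w_*,(w_{s,c}))$ and $b=(b_*,(b_{s,c}))$. We denote the character $b$, regarded as a vector in $\C^\Omega$, by $e_b$. That is,
$$e_b(w)=b_*(w_*)\prod_{s\in S,\,c\in L}b_{s,c}(w_{s,c}).$$
The group $\Omega$ is a power of $A$, so $(e_b)_{b\in B}$ is an orthogonal basis of $G$-vectors.

A \emph{labelling} is a map $\ell\colon S\to L$. Its \emph{weight} is $|\ell|=\sum_{s\in S}\ell(s)\in L$. To a labelling $\ell$, we associate the map $\phi_\ell\colon T\to B$ given by
$$\phi_\ell(t)_*=t,\qquad
\phi_\ell(t)_{s,c}=\begin{cases}t-s&\text{if $c=\ell(s)$,}\\0&\text{otherwise.}\end{cases}$$
This map is affine. Explicitly, we have
\begin{equation}\label{eq.affine}
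e_{\phi_\ell(t)}(w)=t(\sigma_\ell(w))\,e_{\phi_\ell(0)}(w),\qquad\text{where}\quad\sigma_\ell(w)=w_*+\sum_{s\in S}w_{s,\ell(s)}\in\Gamma.
\end{equation}

The point of the definition is that $\phi_\ell(0)$ remembers the weight of $\ell$, while the other values of $\phi_\ell$ do not.

\begin{lem}\label{L.affine}
Let $\ell,\ell'$ be labellings and $t,t'\in T$. Then $\phi_\ell(t)=\phi_{\ell'}(t')$ if and only if $t=t'$ and $\ell(s)=\ell'(s)$ for all $s\in S\setminus\{t\}$. In particular, the following holds.
\begin{enumerate}
\item If $\phi_\ell(0)=\phi_{\ell'}(0)$, then $\ell=\ell'$.
\item Given $\ell$, $t\ne0$, and $c\in L$, there is exactly one labelling $\ell'$ of weight $c$ with $\phi_{\ell'}(t)=\phi_\ell(t)$.
\end{enumerate}
\end{lem}
\begin{proof}
The coordinate $*$ of $\phi_\ell(t)$ determines $t$. Now fix $s\in S$ and look at the coordinates $(s,c)$, $c\in L$. If $s\ne t$, exactly one of them is non-zero, and its position is $\ell(s)$. If $s=t$, all of them vanish regardless of $\ell(s)$. This proves the equivalence. Statement (1) follows because $0\notin S$. In statement (2), the only free value is $\ell'(t)$, and exactly one choice of it gives the weight $c$.
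\end{proof}

\subsection{Assembling the matrix}

\begin{proof}[Proof of Theorem~\ref{T.completion}]
We are going to construct an orthogonal basis of $\C^X\otimes\C^\Omega$ consisting of $G$-vectors. Define $\kappa\colon X\to L$ by $\kappa(y_i)=i$ for $i=1,\dots,k$ and $\kappa(y)=0$ for all other $y$. Let $I$ be the set of pairs $(y,\ell)$, where $y\in X$ and $\ell$ is a labelling of weight $\kappa(y)$.

First, we claim that the vectors
\begin{equation}\label{eq.pieces}
v_{t,y}\otimes e_{\phi_\ell(t)},\qquad(y,\ell)\in I,\;t\in T,
\end{equation}
are mutually orthogonal. Take two of them, with indices $(y,\ell,t)\ne(y',\ell',t')$. If $\phi_\ell(t)\ne\phi_{\ell'}(t')$, their second factors are orthogonal. Otherwise, $t=t'$ by Lemma~\ref{L.affine}. If we also had $y=y'$, then $\ell$ and $\ell'$ would have the same weight, and the same lemma would give $\ell=\ell'$. So, $y\ne y'$, and the first factors are orthogonal by Lemma~\ref{L.family}(1). This proves the claim. Note also that all the vectors \eqref{eq.pieces} have the same norm.

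Secondly, we replace them by $G$-vectors. For $(y,\ell)\in I$ and $\gamma\in\Gamma$, put
$$f_{y,\ell,\gamma}=\frac1{|\Gamma|}\sum_{t\in T}\overline{t(\gamma)}\;v_{t,y}\otimes e_{\phi_\ell(t)}.$$
For each $(y,\ell)$, we have applied a multiple of a unitary matrix to an orthogonal family of vectors of equal norm. Hence, the vectors $f_{y,\ell,\gamma}$ form an orthogonal basis of the space $E$ spanned by \eqref{eq.pieces}. Using \eqref{eq.affine} and inverting the Fourier transform \eqref{eq.v}, we compute their entries as
$$f_{y,\ell,\gamma}(x,w)
=e_{\phi_\ell(0)}(w)\,\frac1{|\Gamma|}\sum_{t\in T}\overline{t(\gamma-\sigma_\ell(w))}\,v_{t,y}(x)
=e_{\phi_\ell(0)}(w)\,g_{\gamma-\sigma_\ell(w),\,y}(x).$$
This is an element of $G$.

Thirdly, we describe the orthogonal complement of $E$. From \eqref{eq.pieces}, we see that $E=\bigoplus_{b\in B}E_b\otimes e_b$, where
$$E_b=\spanlin\{v_{t,y}\mid\phi_\ell(t)=b\text{ for some labelling $\ell$ of weight $\kappa(y)$}\}\subset\C^X.$$
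So, $E^\perp=\bigoplus_{b\in B}E_b^\perp\otimes e_b$. We check that each $E_b^\perp$ has an orthogonal basis of $G$-vectors. By Lemma~\ref{L.affine}, exactly one of the following cases occurs.
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item The element $b$ is not a value of any $\phi_\ell$. Then $E_b^\perp=\C^X$, and we take the characters of $X$.
\item We have $b=\phi_\ell(t)$ with $t\ne0$. By Lemma~\ref{L.affine}(2), the space $E_b$ contains $v_{t,y}$ for every $y\in X$. Hence $E_b^\perp=\{0\}$.
\item We have $b=\phi_\ell(0)$ with $|\ell|=i\in\{1,\dots,k\}$. By Lemma~\ref{L.affine}(1) and Lemma~\ref{L.family}(2), we get $E_b=\C v_{0,y_i}=\C u_i$. By Lemma~\ref{L.one}, we can take the vectors $u_i\psi$, where $\psi$ runs through the non-trivial characters of $X$.
\item We have $b=\phi_\ell(0)$ with $|\ell|=0$. Then $E_b$ is spanned by the vectors $v_{0,y}$ with $y\notin\{y_1,\dots,y_k\}$. By Lemma~\ref{L.family}, the space $E_b^\perp$ has the orthogonal basis $u_1,\dots,u_k$.
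\end{enumerate}

We tensor each of these bases with the corresponding $e_b$ and add all the vectors $f_{y,\ell,\gamma}$. The result is an orthogonal basis of $\C^X\otimes\C^\Omega$ consisting of $G$-vectors. Case (d) occurs for the zero labelling, so there is $b\in B$ such that this basis contains all of $u_1\otimes e_b,\dots,u_k\otimes e_b$.

Finally, multiply every basis vector entrywise by $\one\otimes\overline{e_b}$. We obtain the rows of a $G$-Hadamard matrix, and these include the vectors $u_i\otimes\one=p_i\otimes\one\otimes\one$. The number of repetitions is $M=n|\Omega|$, which is a power of $n$.
\end{proof}

\section{Irregular Butson matrices}
\label{sec.irregular}

\subsection{Arbitrary vanishing sums}

Every $n$ is $\T$-admissible, so Theorem~\ref{T.completion} applies to all partial complex Hadamard matrices. For roots of unity, it says the following.

\begin{cor}\label{C.sums}
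Let $P$ be a $k\times n$ partial $\mu_q$-Hadamard matrix. Then, for a suitable number of copies, $(P\;\cdots\;P)$ forms the first $k$ rows of a Butson matrix over $\mu_{\operatorname{lcm}(q,n)}$. In particular, every vanishing sum of roots of unity, repeated a suitable number of times, equals $\rho(u,v)$ for two rows $u,v$ of a Butson matrix.
\end{cor}
\begin{proof}
The number $n$ is $\mu_{\operatorname{lcm}(q,n)}$-admissible, so the first statement is Theorem~\ref{T.completion} up to reordering rows and columns. For a vanishing sum with terms $z_1,\dots,z_n$, apply it to the rows $(z_1,\dots,z_n)$ and $(1,\dots,1)$.
\end{proof}

Together with Example~\ref{E.exotic}, this already disproves the regularity conjecture. To keep $q$ unchanged, we only need to adjust the number of terms.

\begin{thm}\label{T.levels}
All $\mu_q$-Hadamard matrices are regular if and only if $q$ has at most two distinct prime divisors. If $q$ has at least three and $a$ is any one of them, then there is an irregular $\mu_q$-Hadamard matrix whose size is a power of $a$.
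\end{thm}
\begin{proof}
In view of Proposition~\ref{P.two}, it is enough to prove the second statement. Let $a,b,c$ be distinct prime divisors of $q$. Fix $\alpha\in\mu_a$, $\beta\in\mu_b$, and $\gamma\in\mu_c$, all different from one. Add to the sum $E(a,b,c)$ from Example~\ref{E.exotic} some copies of the $c$-cycle $\mu_c$ and some copies of the $a$-cycle $\gamma\mu_a$. Since $a$ and $c$ are coprime, we can reach any sufficiently large number of terms $n$ in this way. We choose $n$ to be a power of $a$, so that it is $\mu_q$-admissible.

The added cycles lie in $\mu_{abc}$ and contain none of the numbers $\beta$, $\alpha$, $\alpha\beta\gamma$. Hence, the term $\alpha\beta$ is still isolated. Let $p_1\in\C^n$ list the terms of the enlarged sum, and let $p_2=\one$. Theorem~\ref{T.completion} gives a $\mu_q$-Hadamard matrix whose size is a power of $n$ and which has $p_1\otimes\one$ and $p_2\otimes\one$ among its rows. The sum $\rho(p_1\otimes\one,p_2\otimes\one)$ has the isolated term $\alpha\beta$.
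\end{proof}

\subsection{Size 24}
\label{secc.24}

In this section, we construct a counterexample that does not depend on Section~\ref{sec.completion}. Put $\zeta=e^{2\pi i/5}$ and $\omega=e^{2\pi i/3}$, and consider the four triples
\begin{equation}\label{eq.triples}
(-\zeta\omega,\,-\zeta\omega^2,\,\zeta^3),\quad
(-\zeta^4\omega,\,-\zeta^4\omega^2,\,\zeta^2),\quad
(1,\,\zeta,\,\zeta^4),\quad
(1,\,\zeta^2,\,\zeta^3).
\end{equation}

\begin{lem}\label{L.triples}
Each triple in \eqref{eq.triples} has product one. The twelve numbers together form a vanishing sum in $\mu_{30}$, in which the term $-\zeta\omega$ is isolated.
\end{lem}
\begin{proof}
The products are $\zeta^5$, $\zeta^{10}$, $\zeta^5$, and $\zeta^5$. Since $-\omega-\omega^2=1$, the total sum is
$$(\zeta+\zeta^3)+(\zeta^4+\zeta^2)+(1+\zeta+\zeta^4)+(1+\zeta^2+\zeta^3)=2(1+\zeta+\zeta^2+\zeta^3+\zeta^4)=0.$$
The $2$-cycle, the $3$-cycle, and the $5$-cycle through $-\zeta\omega$ contain $\zeta\omega$, $-\zeta$, and $-\omega$, respectively. None of these is a term.
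\end{proof}

For the $i$-th triple $(z_1,z_2,z_3)$, define the circulant matrix
$$C_i=\begin{pmatrix}1&z_1&z_1z_2\\z_1z_2&1&z_1\\z_1&z_1z_2&1\end{pmatrix}.$$
Since $z_1z_2z_3=1$, the scalar product of the first row of $C_i$ with the second one has the terms $z_1,z_2,z_3$. The same is true for $C_i^*$. A Hermitian $3\times3$ circulant is determined by its entries $(1,1)$ and $(1,2)$, so Lemma~\ref{L.triples} gives
\begin{equation}\label{eq.squares}
C_1C_1^*+C_2C_2^*+C_3C_3^*+C_4C_4^*=12\,I.
\end{equation}

We substitute these matrices into the $8\times8$ complex orthogonal design coming from a Clifford algebra \cite{TH02} and remove its zeros by adding and subtracting rows, as in \cite{DR09}. The proof below includes the verification.

\begin{prop}\label{P.24}
There is a $\mu_{30}$-Hadamard matrix of size $24$ with two rows $u,v$ such that $\rho(u,v)$ has an isolated term.
\end{prop}
\begin{proof}
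We define an $8\times8$ block matrix $W$ with blocks of size three. Its block rows are indexed by the subsets of $\{1,2,3,4\}$ of even size and its block columns by those of odd size. For an even subset $J$ and $i\in\{1,2,3,4\}$, put
$$W_{J,\,J\triangle\{i\}}=\epsilon(J,i)\,Z_{J,i},\qquad
\epsilon(J,i)=(-1)^{\#\{j\in J\mid j<i\}},\qquad
Z_{J,i}=\begin{cases}C_i&\text{if $i\notin J$,}\\C_i^*&\text{if $i\in J$.}\end{cases}$$
All other blocks are zero. The blocks are circulant, so they commute.

We claim that $WW^*=12\,I$. For the diagonal blocks, this is \eqref{eq.squares}. If $J'=J\triangle\{i,j\}$ with $i<j$, then $Z_{J',i}=Z_{J,i}^*$ and $Z_{J',j}=Z_{J,j}^*$. Only the block columns $J\triangle\{i\}$ and $J\triangle\{j\}$ contribute to the block $(J,J')$, and we get
$$(WW^*)_{J,J'}=\big(\epsilon(J,i)\epsilon(J',j)+\epsilon(J,j)\epsilon(J',i)\big)Z_{J,i}Z_{J,j}.$$
This vanishes because $\epsilon(J',i)=\epsilon(J,i)$ and $\epsilon(J',j)=-\epsilon(J,j)$. The remaining case is that $J'$ is the complement of $J$. Then every odd subset differs by a single element from exactly one of $J$ and $J'$. So, these two block rows have complementary supports, which finishes the proof of the claim.

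Now replace each of the four pairs of complementary block rows by their sum and their difference. The rows stay orthogonal, and all entries of the new matrix lie in $\mu_{30}$. For each $i$, every block row contains one block $\pm C_i$ and one block $\pm C_i^*$. Hence, if $u$ and $v$ are the first two rows of a block row, then $\rho(u,v)$ consists of two copies of the twelve numbers \eqref{eq.triples}. By Lemma~\ref{L.triples}, it has an isolated term.
\end{proof}

\begin{rem}
Taking tensor products with Fourier matrices, we obtain irregular Butson matrices of every size divisible by $24$.
\end{rem}

\subsection{Matrices with no regular pair of rows}

One could still hope that every Butson matrix has at least one regular pair of rows. To see that this fails as well, we start with a character table and modify it on many disjoint sets of columns. This is a form of switching, compare \cite{Orr08}.

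\begin{thm}\label{T.total}
There is a Butson matrix of size $24^5$ such that $\rho(u,v)$ is irregular for every two distinct rows $u,v$.
\end{thm}
\begin{proof}
Put $A=A_{24}$ and $X=A^5$. All characters of $X$ take values in $\mu_{30}$. By a \emph{line in direction $j$}, we mean a subset of $\hat X=\hat A^5$ obtained by fixing all coordinates except the $j$-th one. If $\chi$ lies on such a line, then the $24$ characters on the line span the space of all functions of the form $x\mapsto\chi(x)f(x_j)$, where $f\in\C^A$.

Let $D$ be the set of triples $\delta=(j,a,b)$, where $1\le j\le5$ and $a,b$ are distinct elements of $A$. We choose mutually disjoint lines $\Lambda_\delta$, $\delta\in D$, such that $\Lambda_{(j,a,b)}$ has direction $j$. This can be done one line at a time. Indeed, there are $24^4$ disjoint lines in each direction, while the lines chosen earlier contain at most $24|D|<5\cdot24^3$ points.

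For each $\delta=(j,a,b)$, pick $\chi_\delta\in\Lambda_\delta$ and a root of unity $\theta_\delta$ of prime order $p_\delta>5$, where the primes $p_\delta$ are mutually distinct. Take the matrix from Proposition~\ref{P.24}, and let $\rho_0$ be the vanishing sum given by its two distinguished rows. Label the rows of this matrix by $A$ so that the distinguished ones get the labels $a$ and $b$, in this order. Then multiply the row $a$ by $\theta_\delta$, and denote the resulting Hadamard matrix by $H_\delta$.

In the basis $\hat X$ of $\C^X$, replace the characters on each line $\Lambda_\delta$ by the vectors
$$x\mapsto\chi_\delta(x)H_\delta(x_j,y),\qquad y=1,\dots,24.$$
These are mutually orthogonal and span the same space as $\Lambda_\delta$. So, we still have an orthogonal basis of $\C^X$. We take it as the columns of a Butson matrix, whose rows are thus indexed by $X$.

Consider the vanishing sum $\rho$ given by two distinct rows $x,x'\in X$. Choose $j$ with $x_j\ne x_j'$ and put $\delta=(j,x_j,x_j')$. The $24$ columns belonging to $\delta$ contribute the terms of $\rho_0$ multiplied by $\theta_\delta\chi_\delta(x)\overline{\chi_\delta(x')}$. Call this part $\rho_\delta$, and let $z$ be an isolated term of $\rho_\delta$. We show that $z$ is isolated in $\rho$.

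Every root of unity is uniquely a product of a root of unity whose order is a power of $p_\delta$, which we call its $p_\delta$-part, and one of order prime to $p_\delta$. The terms of $\rho_\delta$ have $p_\delta$-part $\theta_\delta$. All other terms of $\rho$ have $p_\delta$-part $1$. The $p_\delta$-cycle through $z$ contains an element with $p_\delta$-part $\theta_\delta^2$, which is therefore not a term. For any other prime $p$, all elements of $z\mu_p$ have $p_\delta$-part $\theta_\delta$. If all of them were terms of $\rho$, they would be terms of $\rho_\delta$, contrary to the choice of $z$.
\end{proof}

\section{Concluding remarks and open problems}
\label{sec.conclusion}

Theorem~\ref{T.completion} rules out many possible repairs of the regularity conjecture. Suppose that a condition on $k$ rows depends only on the relative frequencies of their columns. If it holds for any $k$ distinct rows of any Butson matrix, then it holds for any $k$ orthogonal vectors of roots of unity. So, a further restriction on a fixed number of rows has to involve the size of the matrix or the roots of unity allowed in the remaining rows.

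In particular, the conjecture is still meaningful for small matrices.

\begin{quest}
What is the smallest size of an irregular Butson matrix?
\end{quest}

Our proof of the completion theorem is wasteful. It gives $M=n\,m^{1+(k+1)(m-1)}$, where $m=n^{4k}$.

\begin{quest}
For fixed $k$, can the number of repetitions in Theorem~\ref{T.completion} be bounded by a polynomial in $n$?
\end{quest}

We needed $n$ to be admissible in order to have enough characters with values in $G$. For real matrices, this means that $n$ is a power of two.

\begin{quest}
Can every real partial Hadamard matrix be completed to a real Hadamard matrix after repeating its columns?
\end{quest}

Finally, the scalar products in Theorem~\ref{T.total} cannot be partitioned into cycles, but they do contain some.

\begin{quest}
Is there a Butson matrix of size at least two in which no scalar product of distinct rows contains a cycle?
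\end{quest}

\end{document}
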